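\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}

\title{Isospectral deformations for the volume spectrum of closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marx-Kuo used Zoll metrics to show that the volume spectrum does not determine a metric on the two-sphere, and asked whether the same happens on other surfaces.

We prove that it happens on every closed surface and in every conformal class. Any metric can be approximated in $C^{1,\alpha}$ by infinite-dimensional families of pairwise non-isometric metrics with the same volume spectrum. We also show that isospectral sets need not be compact, and give real-analytic examples on the torus and the Klein bottle.
\end{abstract}

\maketitle

\section{Introduction}

The volume spectrum of a closed Riemannian manifold $(M,g)$ was introduced by Gromov \cite{gromov} in the 1980s and studied further by Guth \cite{guth}. It is a sequence $\{\omega_p(M,g)\}_{p\in\N}$ of min-max values for the area of hypersurfaces, called the widths, whose definition imitates that of the eigenvalues of the Laplacian. By the Weyl law of Liokumovich, Marques and Neves \cite{lmn}, it determines the dimension and the volume. It is natural to ask whether it determines the metric.

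For surfaces, Chodosh and Mantoulidis \cite{cm} proved that each width is a sum of lengths of closed geodesics. Marx-Kuo \cite{marx-kuo} deduced that the widths are constant on connected families of Zoll metrics on $S^2$ with a given period. His argument uses the fact that all closed geodesics of a Zoll metric have the same length. In \cite[Section 4]{marx-kuo} he posed the following problem:
\medskip

{\bf Question:} {\it Are there non-isometric metrics with the same volume spectrum on surfaces other than the sphere?}
\medskip

The results obtained since then point towards rigidity. Ambrozio, Marques and Neves \cite{amn} proved that the round projective plane is determined by its volume spectrum, and Martins \cite{martins} characterized it among surfaces by the first four widths. Sun \cite{sun} proved that two flat two-tori with the same volume spectrum are isometric.

In this paper we answer the question for all closed surfaces, orientable or not. In fact, examples exist near every metric. Surfaces are assumed to be connected and metrics to be smooth. We call two metrics {\it isospectral} if they have the same $p$-width for every $p\in\N$.

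\subsection{Theorem}\label{thm.dense}{\em Let $(M,g)$ be a closed Riemannian surface, $0<\alpha<1$ and $\varepsilon>0$. There exist an infinite-dimensional convex set $\mathcal C\subset C^\infty(\R)$ and a continuous map $\psi\in\mathcal C\mapsto u_\psi\in C^\infty(M)$ such that:
\begin{itemize}
\item[(a)] $\|u_\psi\|_{C^{1,\alpha}}<\varepsilon$ for all $\psi\in\mathcal C$;
\item[(b)] the metrics $e^{2u_\psi}g$ are isospectral;
\item[(c)] no two of them are isometric.
\end{itemize}}

In particular, every conformal class on every closed surface contains such a family. The theorem also applies to the round projective plane, so the rigidity found in \cite{amn} does not extend to any $C^{1,\alpha}$ neighborhood of that metric.

The approximation can be improved in the presence of an elliptic closed geodesic (see Definition \ref{def.elliptic}).

\subsection{Theorem}\label{thm.elliptic}{\em Suppose the closed surface $(M,g)$ contains a two-sided simple closed geodesic that is elliptic. For every $\varepsilon>0$ there is a smooth one-parameter family of isospectral, pairwise non-isometric metrics $e^{2u_t}g$ with $\|u_t\|_{C^2}<\varepsilon$.}

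\subsection{Failure of compactness} Osgood, Phillips and Sarnak \cite{ops} proved that a set of metrics on a closed surface with the same Laplace spectrum is precompact in the smooth topology, modulo diffeomorphisms. The analogous statement for the volume spectrum is false in every conformal class. We denote the Gauss curvature of $g$ by $K_g$.

\subsection{Theorem}\label{thm.noncompact}{\em Let $(M,g)$ be a closed Riemannian surface and $\varepsilon>0$. There is a smooth family of isospectral metrics $g_t=e^{2u_t}g$, $t\in[0,1)$, with $\|u_t\|_{C^0}<\varepsilon$ and
$$\lim_{t\to1}\int_M|K_{g_t}|\,d\mu_{g_t}=\infty.$$
In particular, the volume spectrum and the conformal class together do not determine the Laplace spectrum.}

\subsection{Real-analytic examples} The metrics above are built with cutoff functions. On the torus and the Klein bottle this can be avoided. For instance, the metrics
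$$(2+\cos x)\left((1+t\sin x)^2dx^2+d\theta^2\right),\qquad |t|<1,$$
on $\R^2/(2\pi\Z)^2$ are isospectral, while their curvature is unbounded as $t\to 1$.

\subsection{Theorem}\label{thm.analytic}{\em Let $(M,g)$ be a flat torus or a flat Klein bottle. Every neighborhood of $g$ in the smooth topology contains a one-parameter family of isospectral, pairwise non-isometric, real-analytic metrics conformal to $g$.}

\subsection{Earlier constructions} Our deformations shear the graph of the profile function of a Liouville metric. For metrics of revolution this operation is classical. It lies behind the description of Zoll surfaces of revolution \cite[Chapter 4]{besse} and the non-uniqueness caused by low-velocity zones in seismology \cite{gm}. Croke and Kleiner \cite{ck} used rotationally symmetric pieces to produce non-isometric metrics with conjugate geodesic flows (see also \cite{ch}), and Abbondandolo and Mazzucchelli \cite{am} have studied the flexibility of the length spectrum of spheres of revolution. What we add is the passage to the volume spectrum and the approximation of arbitrary metrics within their conformal class.

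To reach the widths we use that a continuous function with values in a null set is locally constant. This principle, together with Sard's theorem for sums of periods, appears in work of Irie \cite{irie}. It was applied to the widths, with countable sets of values, in \cite{imn} and \cite{marx-kuo}.

\subsection{Remark} Our method cannot give $C^2$ approximation for every metric, because in negative curvature the families of Definition \ref{def.admissible} are trivial by the work of Guillemin and Kazhdan \cite{gk}. Marx-Kuo also asked for examples in dimensions three to seven. We do not settle that question.
\medskip

The paper is organized as follows. In Section 2 we recall the definition of the widths. In Section 3 we give a criterion for a family of metrics to be isospectral. In Section 4 we prove Deformation Theorems A and B for Liouville metrics. In Section 5 we show how to create a Liouville annulus near a closed geodesic. In Section 6 we prove the main theorems.

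\section{Basic notation}

Let $(M,g)$ be a closed surface, with area measure $\mu_g$. We denote by $\mathcal Z_1(M;\Z_2)$ the space of one-dimensional mod $2$ flat boundaries with the flat topology, and by ${\bf M}_g$ the mass. This space is weakly homotopy equivalent to $\mathbb{RP}^\infty$. Let $\bar\lambda$ be the generator of its first cohomology group with $\Z_2$ coefficients.

A {\it $p$-sweepout} is a continuous map $\Phi:X\to\mathcal Z_1(M;\Z_2)$, defined on a finite cubical complex, such that $\Phi^*(\bar\lambda^p)\neq0$ and
$$\lim_{r\to0}\ \sup\{\|\Phi(z)\|(B_r(y)):z\in X,\ y\in M\}=0.$$
The set $\mathcal P_p$ of $p$-sweepouts does not depend on the metric.

\subsection{Definition} The {\it $p$-width} of $(M,g)$ is
$$\omega_p(M,g)=\inf_{\Phi\in\mathcal P_p}\ \sup_{z\in{\rm dmn}(\Phi)}{\bf M}_g(\Phi(z)).$$

Isometric metrics have the same widths. If $g'\le C^2g$, then $\omega_p(M,g')\le C\,\omega_p(M,g)$. Hence $\omega_p$ is continuous with respect to the $C^0$ topology on metrics. The only other fact we need from min-max theory is \cite[Theorem 1.2]{cm}:

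\subsection{Theorem (Chodosh--Mantoulidis)}\label{thm.cm}{\em For every closed Riemannian surface $(M,g)$ and every $p\in\N$ there are closed geodesics $\gamma_1,\dots,\gamma_N$, possibly with repetitions, such that
$$\omega_p(M,g)=\sum_{i=1}^N{\rm length}_g(\gamma_i).$$}

\subsection{Definition}\label{def.elliptic} Let $\gamma$ be a two-sided closed geodesic parametrized by arc length $\tau$. We say $\gamma$ is {\it elliptic} if the monodromy of the Jacobi equation $z_{\tau\tau}+K_g(\gamma)z=0$ has non-real eigenvalues. Since the monodromy has determinant one, these eigenvalues have modulus one.

\subsection{Definition} A {\it Liouville annulus} in $(M,g)$ is an open set diffeomorphic to $J\times(\R/\ell\Z)$, with $J$ an open interval and $\ell>0$, on which
$$g=\left(A(x)+B(\theta)\right)(dx^2+d\theta^2)$$
for smooth functions $A$ and $B$. If $A\equiv1$ and $B\equiv0$ we call it a {\it flat annulus}.
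\medskip

We will often use that the metric $\lambda\,(dx^2+d\theta^2)$ has Gauss curvature
\begin{equation}\label{curvature}
K=-\frac{1}{2\lambda}\left(\partial_x^2+\partial_\theta^2\right)\log\lambda.
\end{equation}

\section{Variations that preserve the widths}

\subsection{Definition}\label{def.admissible} Let $I$ be an open interval. A smooth family of metrics $\{g_t\}_{t\in I}$ on $M$ is {\it admissible} if
$$\int_\gamma(\partial_tg_t)(\dot\gamma,\dot\gamma)\,d\tau=0$$
for every $t\in I$ and every closed geodesic $\gamma$ of $g_t$, parametrized by arc length.
\medskip

No nondegeneracy is assumed, so we cannot follow individual geodesics as $t$ varies. We apply Sard's theorem in all the variables at once instead.

\subsection{Proposition}\label{prop.admissible}{\em The metrics of an admissible family are isospectral.}

\begin{proof}
It suffices to consider an open interval $I'$ with compact closure in $I$. Let $\rho>0$ be a lower bound for the injectivity radius of $g_t$, $t\in I'$, and let $d_t$ be the distance function of $g_t$. The function $(t,y,y')\mapsto d_t(y,y')$ is smooth on the open set where $0<d_t(y,y')<\rho$. On this set
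\begin{equation}\label{derivative.distance}
\partial_td_t(y,y')=\frac12\int_\sigma(\partial_tg_t)(\dot\sigma,\dot\sigma)\,d\tau,
\end{equation}
where $\sigma$ is the unit speed minimizing geodesic from $y$ to $y'$.

Given $N,k\in\N$, write the points of $M^{Nk}$ as $y=(y_{i,j})$, with $1\le i\le N$ and $j\in\Z/k\Z$. Consider the open set
$$\mathcal U_{N,k}=\{(t,y)\in I'\times M^{Nk}:0<d_t(y_{i,j},y_{i,j+1})<\rho\text{ for all }i,j\}$$
and the smooth function
$$L_{N,k}:\mathcal U_{N,k}\to\R,\qquad L_{N,k}(t,y)=\sum_{i,j}d_t(y_{i,j},y_{i,j+1}).$$
Let $\mathcal S$ be the union, over all $N$ and $k$, of the sets of critical values of $L_{N,k}$. By Sard's theorem, $\mathcal S$ has measure zero.

Fix $p\in\N$ and $t\in I'$, and let $\gamma_1,\dots,\gamma_N$ be given by Theorem \ref{thm.cm} for the metric $g_t$. For $k$ large, divide each $\gamma_i$ into $k$ equal arcs of length less than $\rho$, with consecutive endpoints $y_{i,j}$. Then
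$$(t,y)\in\mathcal U_{N,k}\quad\text{and}\quad L_{N,k}(t,y)=\omega_p(M,g_t).$$
The derivative of $L_{N,k}$ with respect to $y$ vanishes at this point because the curves $\gamma_i$ have no corners. The derivative with respect to $t$ vanishes by \eqref{derivative.distance} and admissibility. Therefore $\omega_p(M,g_t)\in\mathcal S$.

The image of the continuous function $t\in I'\mapsto\omega_p(M,g_t)$ is thus an interval of measure zero, and so the function is constant.
\end{proof}

\section{Deformation theorems}

Consider a metric $(A(x)+B(\theta))(dx^2+d\theta^2)$ and a function $\psi\in C^\infty(\R)$. We set
\begin{equation}\label{shear}
h=(\psi\circ A)',\qquad\sigma_t(x)=x+t\,\psi(A(x)),\qquad A_t=A\circ\sigma_t^{-1},
\end{equation}
for those $t$ such that $\sigma_t'=1+th>0$. The graph of $A_t$ is obtained from the graph of $A$ by translating the points at height $v$ horizontally by $t\psi(v)$. The map $(x,\theta)\mapsto(\sigma_t(x),\theta)$ pulls the metric
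\begin{equation}\label{gt}
g_t=(A_t(x)+B(\theta))(dx^2+d\theta^2)
\end{equation}
back to
$$\hat g_t=(A(x)+B(\theta))\left((1+th(x))^2dx^2+d\theta^2\right).$$
For $v\ge c$, define
$$G_c(v)=\int_c^v\sqrt{s-c}\ \psi'(s)\,ds.$$

\subsection{Lemma}\label{lemma.arc}{\em Let $\gamma(\tau)=(x(\tau),\theta(\tau))$, $\tau\in[\tau_1,\tau_2]$, be a unit speed geodesic of $\hat g_t$. There is a constant $c$ such that:
\begin{itemize}
\item[(i)] $A(x(\tau))\ge c$, with equality if and only if $\dot x(\tau)=0$;
\item[(ii)] if $\dot x\neq0$ on $(\tau_1,\tau_2)$, then
$$\frac12\int_{\tau_1}^{\tau_2}(\partial_t\hat g_t)(\dot\gamma,\dot\gamma)\,d\tau=\pm\Big(G_c\big(A(x(\tau_2))\big)-G_c\big(A(x(\tau_1))\big)\Big).$$
\end{itemize}}

\begin{proof}
Put $y=\sigma_t(x)$, so that $(y,\theta)$ is a unit speed geodesic of $g_t$, and let
$$P=(A_t(y)+B(\theta))\,\dot y=(A(x)+B(\theta))(1+th(x))\,\dot x.$$
The geodesic equation gives
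$$\dot P=\frac12A_t'(y)(\dot y^2+\dot\theta^2)=\frac{A_t'(y)}{2(A_t(y)+B(\theta))}.$$
Hence $2P\dot P=A_t'(y)\dot y$. This means that $P^2=A_t(y)-c=A(x)-c$ for some constant $c$, which proves (i).

If $\dot x\neq0$ on $(\tau_1,\tau_2)$, then $P=\pm\sqrt{A(x)-c}$ with a fixed sign. Therefore
\begin{align*}
\frac12(\partial_t\hat g_t)(\dot\gamma,\dot\gamma)&=(A+B)(1+th)\,h\,\dot x^2\\
&=P\,\psi'(A(x))\,A'(x)\,\dot x=\pm\frac{d}{d\tau}G_c(A(x)),
\end{align*}
and (ii) follows.
\end{proof}

We first apply this inside an annulus of an arbitrary surface.

\subsection{Deformation Theorem A}{\em Let $J\times(\R/\ell\Z)$ be a Liouville annulus in a closed surface $(M,g)$. Suppose that
\begin{itemize}
\item[(a)] $[a,b]\subset J$ and $A(a)=A(b)$;
\item[(b)] $\psi\in C^\infty(\R)$ vanishes on a neighborhood of $(-\infty,A(a)]$;
\item[(c)] $\psi\circ A$ is not constant on $[a,b]$.
\end{itemize}
Let $I=\{t\in\R:1+th>0\text{ on }[a,b]\}$. For $t\in I$, let $g_t$ be given by \eqref{gt} on $[a,b]\times(\R/\ell\Z)$ and by $g$ elsewhere. Then $I$ is a bounded open interval containing $0$, and $\{g_t\}_{t\in I}$ is a smooth family of metrics conformal to $g=g_0$ such that:
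\begin{itemize}
\item[(i)] the metrics $g_t$ are isospectral;
\item[(ii)] $\int_M|K_{g_t}|\,d\mu_{g_t}\to\infty$ as $t\to\sup I$;
\item[(iii)] for some $\eta>0$, the metrics $g_t$, $t\in[0,\eta]$, are pairwise non-isometric.
\end{itemize}}

\begin{proof}
By (a) and (b), $\psi\circ A$ vanishes near $a$ and $b$. Thus $h$ has integral zero on $[a,b]$, and by (c) it takes both signs. This shows that $I$ is a bounded open interval. For $t\in I$, the map $\sigma_t$ is a diffeomorphism of $[a,b]$ equal to the identity near the endpoints. It follows that $g_t$ is smooth. It is isometric to the metric, still denoted by $\hat g_t$, that equals $\hat g_t$ on $[a,b]\times(\R/\ell\Z)$ and $g$ elsewhere.
\medskip

\noindent{\bf Claim 1:} {\em The family $\{\hat g_t\}_{t\in I}$ is admissible.}
\medskip

Let $\gamma:\R/T\Z\to M$ be a unit speed closed geodesic of $\hat g_t$, and consider the open set
$$\mathcal O=\{\tau:\gamma(\tau)\in(a,b)\times(\R/\ell\Z)\text{ and }\dot x(\tau)\neq0\}.$$
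The continuous function $(\partial_t\hat g_t)(\dot\gamma,\dot\gamma)$ vanishes outside $\mathcal O$. The set $\mathcal O$ is not the whole circle, because a real function on a circle has a critical point. Hence $\mathcal O$ is a countable disjoint union of open arcs, and it suffices to show that the integral over each of them is zero.

Let $(\tau_1,\tau_2)$ be one of these arcs and let $c$ be the constant of Lemma \ref{lemma.arc}. At an endpoint $\tau_i$ there are two possibilities. If $\dot x(\tau_i)=0$, then $A(x(\tau_i))=c$. Otherwise $x(\tau_i)\in\{a,b\}$, so $A(x(\tau_i))=A(a)$, and $\psi'$ vanishes on $[c,A(a)]$. In both cases $G_c(A(x(\tau_i)))=0$. The claim follows from Lemma \ref{lemma.arc} (ii).
\medskip

Property (i) is a consequence of Claim 1 and Proposition \ref{prop.admissible}.
\medskip

\noindent{\bf Claim 2:} {\em Property (ii) holds.}
\medskip

Let $x_1\in(a,b)$ be a minimum point of $h$. Then $h(x_1)<0$, so $A'(x_1)\neq0$, and $\sup I=-1/h(x_1)$. By (a) there is $x_0\in(a,b)$ with $A'(x_0)=0$. Let $\Omega_t$ be the annulus between the circles $\{x=\sigma_t(x_0)\}$ and $\{x=\sigma_t(x_1)\}$.

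We integrate \eqref{curvature} over $\Omega_t$. The $\theta$-derivatives contribute nothing, by periodicity. Since $A_t'\circ\sigma_t=A'/(1+th)$, we get
\begin{equation}\label{total.curvature}
\left|\int_{\Omega_t}K_{g_t}\,d\mu_{g_t}\right|=\frac{|A'(x_1)|}{2(1+th(x_1))}\int_0^\ell\frac{d\theta}{A(x_1)+B(\theta)}.
\end{equation}
The right-hand side tends to infinity as $t\to\sup I$.
\medskip

\noindent{\bf Claim 3:} {\em The function $E(t)=\int_MK_{g_t}^2\,d\mu_{g_t}$ is real-analytic and non-constant on $I$.}
\medskip

We compute $E$ using $\hat g_t$. On $[a,b]\times(\R/\ell\Z)$, the density of $K_{\hat g_t}^2\,d\mu_{\hat g_t}$ with respect to $dx\,d\theta$ is a polynomial in $t$ with smooth coefficients, divided by a power of $1+th$. Elsewhere the metric does not depend on $t$. Hence $E$ is real-analytic on $I$.

The areas of the metrics $g_t$ are uniformly bounded, because $A_t$ and $A$ have the same range on $[a,b]$. By Claim 2 and the Cauchy--Schwarz inequality, $E$ is unbounded. This proves the claim.
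\medskip

By Claim 3 the zeros of $E'$ are isolated, so $E$ is strictly monotone on $[0,\eta]$ for some $\eta>0$. Since $E(t)$ is an isometry invariant of $g_t$, we obtain (iii).
\end{proof}

When the whole surface is of Liouville type, no condition on the support of $\psi$ is needed. Let $\Gamma$ be a group of maps of the form
\begin{equation}\label{deck}
(x,\theta)\mapsto(x+r,\pm\theta+s)
\end{equation}
acting freely, properly discontinuously and cocompactly on $\R^2$. The quotient $M=\R^2/\Gamma$ is a torus or a Klein bottle.

\subsection{Deformation Theorem B}{\em Suppose $A(x)$ and $B(\theta)$ are smooth $\Gamma$-invariant functions with $A+B>0$, and $\psi\in C^\infty(\R)$ is such that $\psi\circ A$ is not constant. Let $I=\{t\in\R:1+th>0\text{ on }\R\}$. Then \eqref{gt} defines a smooth family $\{g_t\}_{t\in I}$ of metrics on $M$ that satisfies (i), (ii) and (iii) of Deformation Theorem A. If $A$, $B$ and $\psi$ are real-analytic, so are the metrics $g_t$.}

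\begin{proof}
The translations in $\Gamma$ form a lattice, so $A$ and $B$ are periodic. In particular $h$ is periodic and takes both signs, and $I$ is a bounded open interval. The map $(x,\theta)\mapsto(\sigma_t(x),\theta)$ commutes with $\Gamma$. Hence $g_t$ and $\hat g_t$ descend to isometric metrics on $M$. The last assertion of the theorem follows from the analytic inverse function theorem.

Lift a unit speed closed geodesic of $\hat g_t$, of length $T$, to a curve $(x(\tau),\theta(\tau))$ in $\R^2$. By \eqref{deck}, the functions $\dot x$ and $A(x)$ are $T$-periodic. If $\dot x$ never vanishes, Lemma \ref{lemma.arc} (ii) applied to $[0,T]$ shows that $(\partial_t\hat g_t)(\dot\gamma,\dot\gamma)$ has integral zero. Otherwise we can assume $\dot x(0)=\dot x(T)=0$. Then $A(x)=c$ at both ends of every component of $\{\tau\in[0,T]:\dot x\neq0\}$, and again the integral is zero. So the family is admissible and (i) holds.

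To prove (ii), let $x_0$ be a critical point of $A$, let $x_1$ be a minimum point of $h$, and let $\ell$ be a period of $B$. Formula \eqref{total.curvature} holds for the rectangle $\Omega_t\subset\R^2$ bounded by the lines $x=\sigma_t(x_0)$, $x=\sigma_t(x_1)$, $\theta=0$ and $\theta=\ell$. These rectangles stay in a fixed compact set, which projects to $M$ with bounded multiplicity. This gives (ii). Property (iii) follows as in Claim 3.
\end{proof}

\section{Liouville annuli near closed geodesics}

In this section we create Liouville annuli by small conformal perturbations. The norms are taken with respect to the fixed metric $g$. A smooth parametrized curve need not be a coordinate line of a conformal chart, so we first replace the geodesic by a real-analytic curve.

\subsection{Lemma}\label{lemma.coordinates}{\em Let $\gamma:\R/\ell\Z\to M$ be an embedding whose image is a closed geodesic of $g$. Set
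\begin{equation}\label{q}
B=|\gamma'|_g^2,\qquad q=-B^2K_g(\gamma)-\frac B2(\log B)''.
\end{equation}
There exist functions $u_j\to0$ in $C^\infty(M)$, numbers $r_j>0$ and local diffeomorphisms $F_j:(-r_j,r_j)\times\R\to M$ such that:
\begin{itemize}
\item[(i)] $F_j$ induces an embedding of the quotient of the strip by the map $(x,\theta)\mapsto(\pm x,\theta+\ell)$, where the sign is $+$ if $\gamma$ is two-sided and $-$ otherwise;
\item[(ii)] $F_j^*(e^{2u_j}g)=\lambda_j\,(dx^2+d\theta^2)$, where
$$\lambda_j(x,\theta)=B(\theta)+q_j(\theta)x^2+O(|x|^3)$$
and $q_j\to q$ uniformly. The error term may depend on $j$.
\end{itemize}}

\begin{proof}
The transition maps between isothermal charts of $g$ are holomorphic or antiholomorphic, so these charts define a real-analytic structure on $M$. Choose real-analytic embeddings $\gamma_j:\R/\ell\Z\to M$ that converge smoothly to $\gamma$ (see \cite[Chapter 2, Section 5]{hirsch}). Their curvature vectors $\kappa_j$ tend smoothly to zero, and so do the functions $b_j=\log(\sqrt B/|\gamma_j'|_g)$.

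For $j$ large, the curves $\gamma_j$ have tubular neighborhoods of a fixed radius $r$. Let $\zeta:\R\to[0,1]$ be a smooth even function supported in $(-1,1)$ and equal to one on $[-1/2,1/2]$. For $\xi$ normal to $\gamma_j$ at $\gamma_j(\theta)$ with $|\xi|<r$, put
$$u_j(\exp\xi)=\zeta(|\xi|/r)\left(b_j(\theta)+\langle\kappa_j(\theta),\xi\rangle\right),$$
and extend $u_j$ by zero. Then $u_j\to0$ smoothly. In the metric $g_j=e^{2u_j}g$, the curve $\gamma_j$ has speed $\sqrt B$ and curvature vector
$$e^{-2u_j}\left(\kappa_j-(\nabla u_j)^\perp\right)=0.$$

View $\gamma_j$ as a periodic map on $\R$ and choose a continuous unit normal $\nu$ along it. In an isothermal chart, $\gamma_j$ is a complex-valued real-analytic function of $\theta$ with nonzero derivative. Locally it has exactly two conformal extensions, obtained by replacing $\theta$ with $\theta+ix$ or with $\theta-ix$. Exactly one of them sends $\partial_x$ to a positive multiple of $\nu$.

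By uniqueness these extensions glue to a conformal map $F_j$ on a strip, with $F_j(0,\theta)=\gamma_j(\theta)$ and $F_j(\pm x,\theta+\ell)=F_j(x,\theta)$. Since $\gamma_j$ is embedded, (i) holds if $r_j$ is small.

Write $F_j^*g_j=\lambda_j(dx^2+d\theta^2)$. We have $\lambda_j(0,\theta)=B(\theta)$, and $\partial_x\lambda_j(0,\theta)=0$ because $\{x=0\}$ is a geodesic. This gives the expansion in (ii). Evaluating \eqref{curvature} at $x=0$ we find
$$q_j=-B^2K_{g_j}(\gamma_j)-\frac B2(\log B)'',$$
which converges uniformly to $q$.
\end{proof}

\subsection{Proposition}\label{prop.annuli}{\em Let $(M,g)$ be a closed Riemannian surface, $0<\alpha<1$ and $\varepsilon>0$.
\begin{itemize}
\item[(i)] There is $u\in C^\infty(M)$ with $\|u\|_{C^{1,\alpha}}<\varepsilon$ such that $(M,e^{2u}g)$ contains a flat annulus.
\item[(ii)] Suppose $g$ has a two-sided simple closed geodesic that is elliptic. Then there is $u\in C^\infty(M)$ with $\|u\|_{C^2}<\varepsilon$ such that $(M,e^{2u}g)$ contains a Liouville annulus with $0\in J$ and $A(x)=-mx^2$, for some $m>0$.
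\end{itemize}}

\begin{proof}
We start with any $\gamma$ as in Lemma \ref{lemma.coordinates} and any constant $m\ge0$. In the coordinates given by $F_j$, and for $|x|$ small, let
$$\varphi_j=\frac12\log\frac{B(\theta)-mx^2}{\lambda_j(x,\theta)}=-\frac{m+q_j(\theta)}{2B(\theta)}\,x^2+x^3R_j(x,\theta),$$
where $R_j$ is smooth. For small $\delta>0$ the function $\varphi_{j,\delta}=\zeta(x/\delta)\varphi_j$ is invariant under $(x,\theta)\mapsto(\pm x,\theta+\ell)$. It therefore defines a smooth function on $M$, after extension by zero. If $u=u_j+\varphi_{j,\delta}$, then
\begin{equation}\label{normal.form}
F_j^*(e^{2u}g)=(B(\theta)-mx^2)(dx^2+d\theta^2)\quad\text{on }\{|x|<\delta/2\}.
\end{equation}

Fix $j$ and let $\delta\to0$. All partial derivatives of $\varphi_{j,\delta}$ of order at most two are $O(\delta)$, except for $\partial_x^2\varphi_{j,\delta}$. The latter is bounded by $C\sup|m+q_j|+O(\delta)$, with $C$ depending only on $\zeta$ and $B$. Along $\{x=0\}$ the coordinate vectors are orthogonal and have $g$-length $e^{-u_j}\sqrt B$, which is bounded below independently of $j$. Hence
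\begin{equation}\label{estimates}
\lim_{\delta\to0}\|\varphi_{j,\delta}\|_{C^1}=0,\qquad\limsup_{\delta\to0}\|\varphi_{j,\delta}\|_{C^2}\le C'\sup|m+q_j|,
\end{equation}
with $C'$ independent of $j$.
\medskip

We now prove (i). Every closed Riemannian surface contains a simple closed geodesic. For the sphere this follows from the Lusternik--Schnirelmann theorem (see \cite{grayson}), and for any other surface a shortest non-contractible loop is one. Let $\gamma$ be its parametrization by arc length, so that $B\equiv1$, and take $m=0$.

Fix $j$ with $\|u_j\|_{C^{1,\alpha}}<\varepsilon/2$. By \eqref{estimates} and interpolation, $\|\varphi_{j,\delta}\|_{C^{1,\alpha}}<\varepsilon/2$ for $\delta$ small. By \eqref{normal.form}, the image of $\{0<x<\delta/2\}$ is a flat annulus. Its circumference is $\ell$ if $\gamma$ is two-sided and $2\ell$ otherwise.
\medskip

To prove (ii) we choose the parametrization so that $q$ is a negative constant. Let $\tau\in\R/T\Z$ be arc length along the elliptic geodesic. There is a complex solution of $z_{\tau\tau}+K_gz=0$ with $z(\tau+T)=e^{i\vartheta}z(\tau)$ and $e^{i\vartheta}\notin\R$. The solutions $z$ and $\bar z$ are linearly independent, so the constant $W={\rm Im}(\bar zz_\tau)$ is not zero. Thus $w=|z|$ is smooth, positive and $T$-periodic. Writing $z=we^{i\phi}$ we have $\phi_\tau=W/w^2$, and the Jacobi equation gives the classical Ermakov--Pinney equation
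$$w_{\tau\tau}+K_gw=\frac{W^2}{w^3}.$$

Parametrize the geodesic by $\theta$, where $d\theta=d\tau/w$. Then $B=w^2$ and $(\log B)''=2ww_{\tau\tau}$, so \eqref{q} becomes
$$q=-w^3(w_{\tau\tau}+K_gw)=-W^2.$$
Take $m=W^2$, so that $\sup|m+q_j|\to0$. Choosing first $j$ large and then $\delta$ small, we obtain $\|u\|_{C^2}<\varepsilon$ from \eqref{estimates}. Since $\gamma$ is two-sided, \eqref{normal.form} describes the desired annulus.
\end{proof}

\section{Isospectral metrics}

We can now prove the theorems stated in the Introduction.

\subsection*{Proof of Theorem \ref{thm.dense}} By Proposition \ref{prop.annuli} (i) there is $\bar u$, with $\|\bar u\|_{C^{1,\alpha}}<\varepsilon/3$, such that $\bar g=e^{2\bar u}g$ contains a flat annulus $(-r,r)\times(\R/\ell\Z)$. We will raise a narrow ridge on this annulus and then shear its sides. The crest of the ridge will be the set where the curvature is largest, which allows us to identify the isometries.

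Let $\chi(y)=\exp(-y^2/(1-y^2))$ for $|y|<1$ and $\chi(y)=0$ otherwise, and put
$$\beta(y)=\int_y^\infty s\chi(s)\,ds.$$
The function $\beta$ is smooth, even, supported in $[-1,1]$ and strictly decreasing on $[0,1]$. It satisfies $\beta''(0)=-1$ and
\begin{equation}\label{beta}
-\beta''(y)=\chi(y)+y\chi'(y)\le e^{-y^2},\qquad\beta(0)-\beta(y)\le\frac{y^2}{2}.
\end{equation}
In particular $\beta(0)\le1/2$.

Fix $\Lambda>e\max_M|K_{\bar g}|$ and let
$$v(x)=\Lambda\delta^2\beta(x/\delta),$$
extended by zero to $M$. We have $\|v\|_{C^{1,\alpha}}=O(\delta^{1-\alpha})$. Fix $0<\delta<r$ such that $\|v\|_{C^{1,\alpha}}<\varepsilon/3$ and $\Lambda\delta^2<1$. The metric $g_0=e^{2v}\bar g$ has a Liouville annulus with $A=e^{2v}$ and $B=0$. Let $\Sigma$ be the circle $\{x=0\}$.
\medskip

\noindent{\bf Claim 1:} {\em The curvature of $g_0$ attains its maximum exactly on $\Sigma$.}
\medskip

By \eqref{curvature}, the curvature at $x=\delta y$ is $-\Lambda\beta''(y)e^{-2\Lambda\delta^2\beta(y)}$. On $\Sigma$ it takes the value
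$$K_0=\Lambda e^{-2\Lambda\delta^2\beta(0)}>\Lambda/e>\max_M|K_{\bar g}|.$$
For $0<|y|<1$ it is at most $K_0\,e^{-y^2}e^{\Lambda\delta^2y^2}<K_0$, by \eqref{beta}. Outside $\{|x|<\delta\}$ it equals $K_{\bar g}$. This proves the claim.
\medskip

Fix a compact interval $V\subset(1,A(0))$ with nonempty interior. For $\eta>0$, let
$$\mathcal C=\{\psi\in C^\infty(\R):\psi\ge0,\ {\rm supp}\,\psi\subset V,\ \|\psi\|_{C^2}<\eta\}.$$
This set is convex and infinite-dimensional. If $\eta$ is small, then $|(\psi\circ A)'|<1$ for all $\psi\in\mathcal C$. For $\psi\in\mathcal C\cup(-\mathcal C)$ we denote by $A_\psi$ the function $A_t$ of \eqref{shear} with $t=1$. Set
$$u_\psi=\bar u+\frac12\log A_\psi,\qquad g_\psi=e^{2u_\psi}g,$$
where $\log A_\psi$ is extended by zero to $M$. The map $\psi\mapsto u_\psi$ is continuous in the smooth topology. Deformation Theorem A, with $[a,b]=[-\delta,\delta]$, shows that every $g_\psi$ is isospectral to $g_0$. This proves (b).

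The function $A_\psi$ agrees with $A$ outside the compact set $A^{-1}(V)$, which does not contain $0$. Moreover, $A_\psi\to A$ in $C^2$ as $\|\psi\|_{C^2}\to0$. We can therefore choose $\eta$ so small that (a) holds and that Claim 1 remains true for every $g_\psi$, $\psi\in\mathcal C$.
\medskip

\noindent{\bf Claim 2:} {\em If $\psi_1,\psi_2\in\mathcal C$ and $g_{\psi_1}$ is isometric to $g_{\psi_2}$, then $A_{\psi_2}=A_{\psi_1}$ or $A_{\psi_2}=A_{-\psi_1}$.}
\medskip

Let $\nu$ be the unit normal of $\Sigma$ pointing towards $\{x>0\}$. For $s\in\R$, let $l_\psi(s)$ be the length of the closed curve $\theta\mapsto\exp_{(0,\theta)}(s\nu)$ in the metric $g_\psi$. The curves $\{\theta={\rm const}\}$ of the annulus are geodesics orthogonal to $\Sigma$. Hence the function $\rho_\psi(x)=\int_0^x\sqrt{A_\psi}$ satisfies $l_\psi(\rho_\psi(x))=\ell\rho_\psi'(x)$, and so
$$x=\ell\int_0^{\rho_\psi(x)}\frac{ds}{l_\psi(s)}\qquad\text{for }|x|<r.$$
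This identity shows that $l_\psi$ determines $\rho_\psi$, and therefore $A_\psi$.

An isometry between $g_{\psi_1}$ and $g_{\psi_2}$ preserves the set where the curvature is maximal, which is $\Sigma$. It sends $\nu$ to $\nu$ or to $-\nu$. In the first case $l_{\psi_2}=l_{\psi_1}$, and so $A_{\psi_2}=A_{\psi_1}$. In the second case $l_{\psi_2}(s)=l_{\psi_1}(-s)$, and the identity above gives $A_{\psi_2}(x)=A_{\psi_1}(-x)$. Since $A$ is even, $A_{\psi_1}(-x)=A_{-\psi_1}(x)$. This proves the claim.
\medskip

Each value $c\in(1,A(0))$ is taken by $A$ at exactly two points $\pm x_c$. It is taken by $A_\psi$ exactly at the points $\pm x_c+\psi(c)$, whose midpoint is $\psi(c)$. Hence $A_\psi$ determines $\psi$. In the situation of Claim 2 we get $\psi_2=\pm\psi_1$. Both functions are nonnegative, so $\psi_1=\psi_2$. This proves (c). \qed

\subsection*{Proof of Theorem \ref{thm.elliptic}} Let $u$ be given by Proposition \ref{prop.annuli} (ii), with $\|u\|_{C^2}<\varepsilon/2$. Choose $b>0$ with $[-b,b]\subset J$ and a smooth function $\psi\not\equiv0$ with compact support in $(-mb^2,0)$. The hypotheses of Deformation Theorem A hold for $e^{2u}g$ with $a=-b$. We obtain a smooth family of isospectral metrics $e^{2u_t}g$ with $u_0=u$. For $t\ge0$ sufficiently small they are pairwise non-isometric and $\|u_t\|_{C^2}<\varepsilon$. \qed

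\subsection*{Proof of Theorem \ref{thm.noncompact}} Let $g_0$ and $\mathcal C$ be as in the proof of Theorem \ref{thm.dense}. Let $\psi$ be a positive multiple of a nonzero element of $\mathcal C$, scaled so that $\min(\psi\circ A)'=-1$. Then $\sup I=1$, and Deformation Theorem A gives isospectral metrics $g_t=e^{2u_t}g$, $t\in[0,1)$, whose total absolute curvature tends to infinity. Here $u_t=\bar u+\frac12\log A_t$. Since $A_t$ has the same range as $A=e^{2v}$, we have $\|u_t\|_{C^0}<\varepsilon$.

The areas are bounded, so $\int_MK_{g_t}^2\,d\mu_{g_t}\to\infty$. This integral is, up to a universal factor, a coefficient in the expansion of the heat trace \cite{ms}. Therefore the Laplace spectrum is not constant along the family. \qed

\subsection*{Proof of Theorem \ref{thm.analytic}} We can write $(M,g)=(\R^2/\Gamma,dx^2+d\theta^2)$, where $\Gamma$ consists of maps of the form \eqref{deck} and the numbers $r$ that occur form a group $L\Z$, $L>0$. For a torus we take the $\theta$-axis parallel to a lattice vector. For a Klein bottle we take the $x$-axis along a glide reflection.

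Apply Deformation Theorem B with
$$A(x)=1+\delta\cos(2\pi x/L),\qquad B=0,\qquad\psi(s)=s,$$
where $0<\delta<1$. The metrics $g_t$, $t\in[0,\eta]$, are real-analytic, conformal to $g$, isospectral and pairwise non-isometric. If we choose $\delta$ small and then decrease $\eta$, they all lie in any given smooth neighborhood of $g$. \qed
\medskip

The explicit family in the Introduction is $\hat g_t$ for $A=2+\cos x$, $B=0$ and $\psi(s)=-s$.

\end{document}
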